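\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ $\Box$\medskip}
\numberwithin{equation}{section}

\newcommand{\E}{\hat{\mathbf{E}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NG}{\mathcal{N}_G}
\newcommand{\Cb}{C_{b,Lip}(\mathbb{R})}
\newcommand{\us}{\overline{\sigma}}
\newcommand{\ls}{\underline{\sigma}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A Short Proof of the Rate of Normal Approximation under
Sublinear Expectations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song \cite{S20} quantified Peng's Central Limit Theorem as follows:

\textit{If $X_1,X_2,\dots$ are i.i.d.\ under a sublinear expectation $\E$,
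with mean zero, upper variance $\us^2$ and lower variance $\ls^2>0$, then for
some $\alpha\in(0,1)$ and $C_{\alpha,G}>0$ determined by $\ls$ and $\us$,
\[
\sup_{|\varphi|_{Lip}\le1}
\Big|\E\Big[\varphi\Big(\frac{X_1+\cdots+X_n}{\sqrt n}\Big)\Big]-\NG[\varphi]\Big|
\le C_{\alpha,G}\frac{\E[|X_1|^{2+\alpha}]}{n^{\alpha/2}},
\]
where $\NG$ is the $G$-normal distribution with the same variances.}

We give a short and elementary proof. The required smoothness of the $G$-heat
semigroup is derived directly from the identity that defines $\NG$, by showing
that one auxiliary function is convex. Neither Stein's method nor the
regularity theory of parabolic equations is used. The proof works for every
$\alpha\in(0,1)$, with
$C_{\alpha,G}=18\,\us/\big((1-\alpha)\ls^{2+\alpha}\big)$.
\end{abstract}

\textbf{MSC-classification}: 60F05; 60G50

\section{Introduction}

One of the simplest ways to bound the error in the Central Limit Theorem is
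Lindeberg's: exchange the summands for normal variables one at a time, and
control each exchange by Taylor's formula. For Lipschitz test functions, good
bounds rely on the smoothing effect of the normal distribution, which can be
read off from its density. Under a sublinear expectation the limit has no such
density, and smoothing becomes the main issue.

Let $(X_i)_{i\ge1}$ be i.i.d.\ under a sublinear expectation $\E$, with
\begin{equation}\label{assume}
\E[X_1]=\E[-X_1]=0,\qquad \us^2:=\E[X_1^2]\ge\ls^2:=-\E[-X_1^2]>0.
\end{equation}
Put $W_n=(X_1+\cdots+X_n)/\sqrt n$ and
$G(a)=\frac12(\us^2a^+-\ls^2a^-)$. The limit of $W_n$ is the $G$-normal
distribution $\NG$, whose definition is recalled in Section 2.

\begin{theorem}[Peng \cite{P08}]
If $\E[|X_1|^3]<\infty$, then $\E[\varphi(W_n)]\to\NG[\varphi]$ for all bounded
Lipschitz functions $\varphi$.
\end{theorem}

Song \cite[Theorem 4.5]{S20} showed that the error is at most a constant times
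$\E[|X_1|^{2+\alpha}]\,n^{-\alpha/2}$, for some $\alpha\in(0,1)$ depending on
$G$. That proof combines a nonlinear Stein identity with the interior
$C^{2,\alpha}$ estimate for the $G$-heat equation $u_t=G(u_{xx})$, which is
quoted from the theory of fully nonlinear equations. Krylov \cite{K20} avoided
this estimate by mollification and allowed $\ls=0$, but with a smaller exponent:
$\beta^2/(4+2\beta)$ for a moment of order $2+\beta$ and $\beta$-H\"older test
functions. See \cite{HL19,BJKL23} for related bounds.

The work closest to ours is Song \cite{S26}. It proves that $u_{xx}(\cdot,t)$ is
Lipschitz with a constant of order $1/t$, and deduces the rate
$(1+\log n)/\sqrt n$ under a third moment. There $G$ and the initial value are
mollified, and the resulting equation is solved by classical quasilinear theory.
A two-point maximum principle is applied to $u_x$ and to $u_t$, and a second
barrier argument gives continuity in time. The mollification is then removed by
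viscosity comparison and compactness, and the Stein identity gives the rate.

The aim of this note is to obtain the theorem of \cite{S20}, including the
regularity on which it rests, without this machinery. We work only with the
operators $T_tf(x)=\NG[f(x+\sqrt t\,\cdot)]$ and the upper derivative
$Lf=\limsup_{\eps\downarrow0}(T_\eps f-f)/\eps$. The first step is a test for
convexity.

\medskip
\textbf{Step 1.} For $F\in C^2(\R)$, the function $f-F$ is convex if
$Lf\ge G(F'')$, and concave if $Lf\le G(F'')$.
\medskip

We apply this test to a time-weighted modulus of continuity of $T_sf-T_sg$. The
modulus becomes convex after adding a parabola. As it is bounded and vanishes at
the origin, it is bounded by a multiple of the distance to the origin. This is
the second step.

\medskip
\textbf{Step 2.} $|T_tf-T_tg|_{Lip}\le 3\|f-g\|/(\ls\sqrt t)$, where $\|\cdot\|$
is the supremum norm.
\medskip

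Taking for $f$ and $g$ the same orbit at two nearby times shows that
$L(T_t\varphi)$ is Lipschitz. Step 1 then identifies $G^{-1}(L(T_t\varphi))$ as
the second derivative of $T_t\varphi$.

\medskip
\textbf{Step 3.} If $|\varphi|_{Lip}\le1$ and $0<\alpha\le1$, then
$[(T_t\varphi)'']_\alpha\le6\us\,\ls^{-2-\alpha}t^{-(1+\alpha)/2}$.
\medskip

Lindeberg's argument now gives the result (Theorem \ref{main}).

\medskip
\emph{Under (\ref{assume}), for every $\alpha\in(0,1)$ and $n\ge1$,
\[
\sup_{|\varphi|_{Lip}\le1}\big|\E[\varphi(W_n)]-\NG[\varphi]\big|
\le\frac{18\,\us}{(1-\alpha)\ls^{2+\alpha}}\,
\frac{\E[|X_1|^{2+\alpha}]}{n^{\alpha/2}}.
\]}

Several of the ideas have earlier sources. The plan of bounding the Lipschitz
constant of $u_t$ and then inverting $G$ appears in \cite{S26}, and up to the
constant Step 3 also follows from the estimates there. Doubling the space
variable goes back to Kruzhkov \cite{Kr67}. Andrews and Clutterbuck \cite{AC09}
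and Li \cite{L20} treat the modulus of continuity as a subsolution. The time
weight is in the manner of Bernstein, and the use of scaling to bound a time
derivative is in the manner of B\'enilan and Crandall \cite{BC81}. Step 1 adapts
Schwarz's classical argument on generalized second derivatives, and the last part
of Step 2 is a form of Landau's inequality. Telescoping along the $G$-heat flow
is used in \cite{P08,S20}. Our contribution is to prove Steps 2 and 3 on the
semigroup itself, from the single test in Step 1. No approximating equation,
barrier, compactness argument or time regularity of $u_{xx}$ is then needed.

Section 2 fixes the notation, and Section 3 carries out the three steps. The rate
is proved in Section 4. Section 5 treats summands that are not identically
distributed.

\section{Sublinear Expectations and the $G$-normal Distribution}

We follow \cite{P19}. A sublinear expectation $\E$ is a monotone, subadditive,
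positively homogeneous and constant preserving functional on a linear space
$\mathcal H$ of random variables. As usual, $\mathcal H$ is stable under
Lipschitz functions of finitely many variables, and a finite moment is the
expectation of an element of $\mathcal H$. (Moments may equally be read as suprema
over a representing family of probabilities, as in \cite{S20}.)

Two variables have the same distribution, $Y\stackrel d=Y'$, if
$\E[f(Y)]=\E[f(Y')]$ for all $f$ in the space $\Cb$ of bounded Lipschitz
functions. A variable $Y$ is independent from a vector $\mathbf X$ if
\[
\E[f(\mathbf X,Y)]=\E\big[\E[f(\mathbf x,Y)]|_{\mathbf x=\mathbf X}\big]
\]
for all bounded Lipschitz $f$. A sequence is independent if each term is
independent from the vector of its predecessors. We write
$[f]_\alpha=\sup_{x\ne y}|f(x)-f(y)|/|x-y|^\alpha$ and $|f|_{Lip}=[f]_1$.

Fix $\us\ge\ls>0$ and let $G(a)=\frac12(\us^2a^+-\ls^2a^-)$. This is an
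increasing bijection of $\R$, with $G(0)=0$ and $|G^{-1}|_{Lip}=2/\ls^2$. We say
that $Y$ is \emph{of class $G$} if
\[
\E[Y]=\E[-Y]=0,\qquad \E[Y^2]=\us^2,\qquad -\E[-Y^2]=\ls^2 .
\]
For such $Y$, H\"older's inequality gives $\E[|Y|]\le\us$ and
$\E[|Y|^{2+\alpha}]\ge\us^{2+\alpha}$.

\begin{definition}
A variable $\xi$ of class $G$ with $\E[|\xi|^3]<\infty$ is $G$-normal if, for an
independent copy $\xi'$,
\begin{equation}\label{stable}
a\xi+b\xi'\stackrel d=\sqrt{a^2+b^2}\,\xi,\qquad a,b\in\R.
\end{equation}
Its distribution is denoted by $\NG[f]=\E[f(\xi)]$.
\end{definition}

This distribution exists and is determined by $G$. For $p\ge1$, the moment
$\E[|\xi|^p]$ equals the $p$-th absolute moment of $N(0,\us^2)$; see
\cite[Chapter 2]{P19}. In particular,
\begin{equation}\label{moment}
\E[|\xi|^{2+\alpha}]\le2\us^{2+\alpha},\qquad 0<\alpha\le1.
\end{equation}
We use (\ref{moment}) only to make the constants explicit, since its left side is
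in any case a finite number determined by $\alpha$ and $G$.

For $Y$ of class $G$, $t\ge0$ and $f\in\Cb$, define
\[
T^Y_tf(x)=\E[f(x+\sqrt t\,Y)],\qquad T_t=T_t^\xi .
\]
These operators are monotone and positively homogeneous, and subadditivity gives
$T^Y_tf-T^Y_tg\le T^Y_t(f-g)$. The inequality
$|\E[U]-\E[U']|\le\E[|U-U'|]$ shows that
\begin{gather}
\|T^Y_tf-T^Y_tg\|\le\|f-g\|,\qquad |T^Y_tf|_{Lip}\le|f|_{Lip},\label{contract}\\
\|T^Y_tf-T^Y_sf\|\le\us\,|\sqrt t-\sqrt s|\,|f|_{Lip}.\label{scale}
\end{gather}
By (\ref{stable}), $T_sT_t=T_{s+t}$. We call $(T_t)$ the $G$-heat semigroup.

\begin{lemma}\label{taylor}
Let $Y$ be of class $G$, $f\in\Cb$, $x,b,c\in\R$, $K\ge0$ and $0<\alpha\le1$.
Suppose that $\E[|Y|^{2+\alpha}]<\infty$ and
\[
f(x+y)\le f(x)+by+\tfrac c2y^2+K|y|^{2+\alpha}\quad\text{for all }y\in\R.
\]
Then, for $h>0$,
\[
T^Y_hf(x)\le f(x)+hG(c)+Kh^{1+\alpha/2}\,\E[|Y|^{2+\alpha}].
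\]
The statement remains true if, in these two displays, $\le$ is replaced by $\ge$
and $K$ by $-K$.
\end{lemma}

\begin{proof}
Since $\E[\pm Y]=0$, the variable $Q=b\sqrt h\,Y+\frac c2hY^2$ has
$\E[Q]=hG(c)$. Put $y=\sqrt h\,Y$ in the hypothesis and take expectations. With
$U=K|\sqrt h\,Y|^{2+\alpha}$, use $\E[Q+U]\le\E[Q]+\E[U]$ for the first
statement and $\E[Q-U]\ge\E[Q]-\E[U]$ for the second.
\end{proof}

\section{Regularity of the $G$-heat Semigroup}

For $f\in\Cb$ and $x\in\R$, set
\[
Lf(x)=\limsup_{\eps\downarrow0}\frac{T_\eps f(x)-f(x)}{\eps}\in[-\infty,\infty].
\]

\begin{lemma}\label{convex}
Let $f\in\Cb$ and $F\in C^2(\R)$. If $Lf\ge G(F'')$ on $\R$, then $f-F$ is
convex. If $Lf\le G(F'')$ on $\R$, then $f-F$ is concave.
\end{lemma}

\begin{proof}
Suppose that $f-F$ is not convex. Then, for some $p<q$ and some affine function
$\ell$, the function $f-F-\ell$ vanishes at $p$ and $q$ and is positive somewhere
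in between. For small $\eta>0$ the same is true of
$f-F-\ell+\eta(\cdot-p)(\cdot-q)$, which therefore has a local maximum at some
$x\in(p,q)$. Expanding $F$ at $x$, we find $b\in\R$ such that
\[
f(x+y)\le f(x)+by+\tfrac12\big(F''(x)-\eta\big)y^2\quad\text{for small }|y|.
\]
As $f$ is bounded, this holds for all $y$ once $K|y|^3$ is added on the right,
with $K$ large. Lemma \ref{taylor}, with $Y=\xi$ and $\alpha=1$, gives
$Lf(x)\le G(F''(x)-\eta)<G(F''(x))$. This proves the first assertion.

If $f-F$ is not concave, the same argument at a local minimum, with the second
half of Lemma \ref{taylor}, gives a point where
$Lf(x)\ge G(F''(x)+\eta)>G(F''(x))$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{smooth}
For $f,g\in\Cb$ and $t>0$,
\[
|T_tf-T_tg|_{Lip}\le\frac{3\,\|f-g\|}{\ls\sqrt t}.
\]
\end{lemma}

\begin{proof}
Put $\delta=\|f-g\|$ and $z_s=T_sf-T_sg$. For $d\in\R$ define
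\[
\omega_s(d)=\sup_{x\in\R}\big(z_s(x+d)-z_s(x)\big),\qquad
V(d)=\sup_{0\le s\le t}s\,\omega_s(d).
\]
By (\ref{contract}), $|\omega_s|\le2\delta$ and
$|\omega_s|_{Lip}\le|f|_{Lip}+|g|_{Lip}$. Hence $V\in\Cb$, $V(0)=0$ and
$0\le V\le2t\delta$.

Let $\eps>0$. The semigroup property and subadditivity give
$\pm z_{s+\eps}\le T_\eps(\pm z_s)$. Using independence and then
(\ref{stable}), we obtain
\begin{align*}
z_{s+\eps}(x+d)-z_{s+\eps}(x)
&\le\E[z_s(x+d+\sqrt\eps\,\xi)]+\E[-z_s(x+\sqrt\eps\,\xi')]\\
&=\E[z_s(x+d+\sqrt\eps\,\xi)-z_s(x+\sqrt\eps\,\xi')]\\
&\le\E[\omega_s(d+\sqrt\eps\,(\xi-\xi'))]=T_{2\eps}\omega_s(d).
\end{align*}
Thus $\omega_{s+\eps}\le T_{2\eps}\omega_s$. For $\eps\le s\le t$ it follows that
\[
s\,\omega_s\le(s-\eps)\,T_{2\eps}\omega_{s-\eps}+2\eps\delta
\le T_{2\eps}V+2\eps\delta .
\]
For $s<\eps$ we also have $s\,\omega_s\le T_{2\eps}V+2\eps\delta$, because
$V\ge0$. So $V\le T_{2\eps}V+2\eps\delta$ for every $\eps>0$, and therefore
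$LV\ge-\delta=G(-2\delta/\ls^2)$.

By Lemma \ref{convex}, the function $V(d)+\delta d^2/\ls^2$ is convex. It
vanishes at $0$ and is at most $3t\delta$ at $\pm R$, where $R=\ls\sqrt t$. Hence
$V(d)\le3t\delta|d|/R$ for $|d|\le R$. The same bound holds for $|d|>R$, since
$V\le2t\delta$. As $t\,\omega_t\le V$, we conclude that
$z_t(x+d)-z_t(x)\le3\delta|d|/R$ for all $x$ and $d$.
\end{proof}

\begin{theorem}\label{regular}
Let $\varphi\in\Cb$ with $|\varphi|_{Lip}\le1$, and let $t>0$. Then
$T_t\varphi\in C^2(\R)$ and, for every $\alpha\in(0,1]$,
\[
[(T_t\varphi)'']_\alpha\le\frac{6\us}{\ls^{2+\alpha}}\;t^{-(1+\alpha)/2}.
\]
\end{theorem}

\begin{proof}
Put $f=T_t\varphi$ and $v_\eps=(T_\eps f-f)/\eps$. By (\ref{scale}),
$\|T_{s+\eps}\varphi-T_s\varphi\|\le\us\eps/(2\sqrt s)$ for $s>0$. We use this
with $s=t$. We also use it with $s=t/2$, applying Lemma \ref{smooth} to
$\eps v_\eps=T_{t/2}(T_{t/2+\eps}\varphi)-T_{t/2}(T_{t/2}\varphi)$. This gives
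\[
\|v_\eps\|\le\frac{\us}{2\sqrt t},\qquad
|v_\eps|_{Lip}\le\frac{3}{\ls\sqrt{t/2}}\cdot\frac{\us}{2\sqrt{t/2}}
=\frac{3\us}{\ls\,t}.
\]
Both bounds pass to $Lf=\limsup_{\eps\downarrow0}v_\eps$. In particular $Lf$ is
continuous, so there is $F\in C^2(\R)$ with $F''=G^{-1}(Lf)$. By Lemma
\ref{convex}, $f-F$ is both convex and concave, hence affine. Thus $f\in C^2(\R)$
and $f''=G^{-1}(Lf)$. Since $|G^{-1}|_{Lip}=2/\ls^2$,
\[
|f''(x)-f''(y)|\le\frac{6\us}{\ls^2\sqrt t}\,
\min\Big\{1,\frac{|x-y|}{\ls\sqrt t}\Big\}.
\]
Finally, $\min\{1,r\}\le r^\alpha$ for $r\ge0$.
\end{proof}

\section{The Convergence Rate in Peng's Theorem}

We first bound the cost of exchanging one summand. Write
$B_\alpha=9\us/\ls^{2+\alpha}$.

\begin{lemma}\label{onestep}
Let $\alpha\in(0,1]$, and let $Y$ be of class $G$ with
$m=\E[|Y|^{2+\alpha}]<\infty$. For $\varphi\in\Cb$ with $|\varphi|_{Lip}\le1$,
$t\ge0$ and $h>0$,
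\[
\|T^Y_hT_t\varphi-T_{t+h}\varphi\|
\le B_\alpha\,m\,h^{1+\alpha/2}\,(t\vee h)^{-(1+\alpha)/2}.
\]
\end{lemma}

\begin{proof}
Put $f=T_t\varphi$, so that $T_{t+h}\varphi=T_hf$. Recall that
$m\ge\us^{2+\alpha}\ge\ls^{2+\alpha}$. If $t<h$, then (\ref{scale}) shows that
$T_h^Yf$ and $T_hf$ are both within $\us\sqrt h$ of $f$, and
$2\us\sqrt h\le B_\alpha m\sqrt h$ is the required bound.

If $t\ge h$, then $f\in C^2(\R)$ and
\[
\big|f(x+y)-f(x)-f'(x)y-\tfrac12f''(x)y^2\big|
\le\tfrac12[f'']_\alpha|y|^{2+\alpha}.
\]
By Lemma \ref{taylor}, $T_h^Yf$ and $T_hf$ have the same leading part
$f+hG(f'')$, and
\[
\|T^Y_hf-T_hf\|\le\tfrac12[f'']_\alpha\,h^{1+\alpha/2}
\big(m+\E[|\xi|^{2+\alpha}]\big).
\]
The last factor is at most $3m$ by (\ref{moment}). Now apply Theorem
\ref{regular}.
\end{proof}

\begin{theorem}\label{main}
Let $(X_i)_{i\ge1}$ be i.i.d.\ under $\E$ and satisfy (\ref{assume}), and let
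$W_n=(X_1+\cdots+X_n)/\sqrt n$. For every $\alpha\in(0,1)$ and $n\ge1$,
\[
\sup_{|\varphi|_{Lip}\le1}\big|\E[\varphi(W_n)]-\NG[\varphi]\big|
\le C_{\alpha,G}\frac{\E[|X_1|^{2+\alpha}]}{n^{\alpha/2}},\qquad
C_{\alpha,G}=\frac{18\,\us}{(1-\alpha)\ls^{2+\alpha}}.
\]
\end{theorem}

\begin{proof}
We may assume that $m=\E[|X_1|^{2+\alpha}]$ is finite. We may also assume that
$\varphi$ is bounded: truncation at $\pm N$ changes $\varphi$ by at most
$\varphi^2/N$, and $W_n$ and $\xi$ have finite second moments.

Let $S=T^{X_1}_{1/n}$. As the $X_i$ are i.i.d., $\E[\varphi(W_n)]=S^n\varphi(0)$,
while $\NG[\varphi]=T_1\varphi(0)$. Write
\[
S^n\varphi-T_1\varphi=\sum_{k=0}^{n-1}
\Big(S^{n-k-1}\big(ST_{k/n}\varphi\big)-S^{n-k-1}\big(T_{(k+1)/n}\varphi\big)\Big).
\]
By (\ref{contract}) and Lemma \ref{onestep},
\begin{equation}\label{sum}
\|S^n\varphi-T_1\varphi\|
\le\frac{B_\alpha m}{\sqrt n}\sum_{k=0}^{n-1}(k\vee1)^{-(1+\alpha)/2}
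\le\frac{B_\alpha m}{\sqrt n}\Big(2+\int_1^nr^{-(1+\alpha)/2}\,dr\Big).
\end{equation}
The last bracket is at most $\frac2{1-\alpha}\,n^{(1-\alpha)/2}$, and the theorem
follows.
\end{proof}

\begin{remark}
Inequality (\ref{sum}) also holds for $\alpha=1$. It then bounds the error by
$9\us\,\ls^{-3}\,\E[|X_1|^3]\,(2+\log n)/\sqrt n$, which recovers the order
obtained in \cite{S26}.
\end{remark}

\section{Summands with Different Distributions}

Lemma \ref{onestep} also yields the extension in \cite[Theorem 5.1]{S20}. Fix
$\beta\ge1$. In this section $G$ is the function with $\ls=2/(1+\beta)$ and
$\us=2\beta/(1+\beta)$, and $\mathcal N_\beta$ stands for $\NG$.

\begin{theorem}
Let $X_1,\dots,X_n$ be independent under $\E$, with $\E[X_i]=\E[-X_i]=0$. Suppose
that $\us_i^2=\E[X_i^2]$ and $\ls_i^2=-\E[-X_i^2]$ satisfy
$\us_i=\beta\ls_i>0$. Put $\sigma_i=(\us_i+\ls_i)/2$,
$\sigma^2=\sum_i\sigma_i^2$ and $W=\sum_iX_i$. For every $\alpha\in(0,1)$,
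\[
\sup_{|\varphi|_{Lip}\le1}
\Big|\E\Big[\varphi\Big(\frac W\sigma\Big)\Big]-\mathcal N_\beta[\varphi]\Big|
\le\frac{36\beta}{1-\alpha}\Big(\frac{1+\beta}2\Big)^{1+\alpha}
\max_{1\le i\le n}\bigg\{\frac{\E[|X_i|^{2+\alpha}]}{\sigma_i^{2+\alpha}}
\Big(\frac{\sigma_i}\sigma\Big)^\alpha\bigg\}.
\]
\end{theorem}

\begin{proof}
As before, we may assume that $\varphi$ is bounded and that the maximum on the
right, which we call $\Lambda$, is finite. The variables $Y_i=X_i/\sigma_i$ are
of class $G$. Put $h_i=\sigma_i^2/\sigma^2$ and $t_i=\sum_{j>i}h_j$, so that
$t_0=1$, $t_n=0$ and $\Lambda=\max_ih_i^{\alpha/2}\E[|Y_i|^{2+\alpha}]$. Set
\[
A_i=T^{Y_1}_{h_1}\cdots T^{Y_i}_{h_i}\,T_{t_i}\varphi(0),\qquad 0\le i\le n.
\]
Then $A_0=\mathcal N_\beta[\varphi]$ and, by independence,
$A_n=\E[\varphi(W/\sigma)]$. For $s\in[t_i,t_{i-1}]$ we have
$t_i\vee h_i\ge s/2$. Hence (\ref{contract}) and Lemma \ref{onestep} give
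\[
|A_i-A_{i-1}|\le B_\alpha\Lambda\,h_i\,(t_i\vee h_i)^{-(1+\alpha)/2}
\le2B_\alpha\Lambda\int_{t_i}^{t_{i-1}}s^{-(1+\alpha)/2}\,ds.
\]
Summing over $i$ yields $|A_n-A_0|\le4B_\alpha\Lambda/(1-\alpha)$, where
$B_\alpha=9\beta\big(\frac{1+\beta}2\big)^{1+\alpha}$.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
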